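# Rows, then columns: a short proof of a stronger Fuchs–Kuhn coloring theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs and Kuhn showed that graphs of neighborhood independence $\theta$ admit list arbdefective colorings, and hence $(\Delta+1)$-colorings, in $\min\{(\theta\log\Delta)^{O(\log\log\Delta)},O(\theta^2\Delta^{1/4}\log^8\Delta)\}+O(\log^*n)$ deterministic CONGEST rounds. We give a short, self-contained proof. Its recursive step hashes the colors into a square grid, chooses a row, and then chooses a column. No list defective coloring is needed. The proof improves both terms of the minimum, and for constant $\theta$ it gives $\operatorname{polylog}\Delta+O(\log^*n)$ rounds. We also prove the other main result of their paper, the two-sweep theorem, by one chain of inequalities.

## 1. Introduction

The network is a graph $G$ with $n$ nodes and unique $O(\log n)$-bit identifiers. In each CONGEST round, a node sends $O(\log n)$ bits to each neighbor. As in [FK24], local computation is unrestricted.

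The nodes know an upper bound $\Delta\ge4$ on the degree. They also know an upper bound $\theta\ge1$ on the *neighborhood independence*, the largest number of pairwise non-adjacent neighbors of a node. Logarithms are binary, $\log^*$ is taken to be at least 1, and $[C]=\{1,\dots,C\}$.

In *list arbdefective coloring*, each node $v$ has a list $L_v\subseteq[C]$ and a function $d_v:L_v\to\mathbb N_0$. We must choose colors $x_v\in L_v$ and orient the monochromatic edges. The *arbdefect* of $v$ is its number of out-neighbors of color $x_v$, and it must be at most $d_v(x_v)$. The case $d_v\equiv0$ is proper list coloring.

**Theorem A.** *Suppose that $C\le\Delta^{O(1)}$ and that $\sum_{x\in L_v}(d_v(x)+1)>\deg(v)$ for every $v$. Then a list arbdefective coloring can be computed deterministically in CONGEST in*
$$\min\left\{(2\theta)^{O(\log\log\Delta)},\ O(\theta^2\Delta^{1/4}\log^5\Delta)\right\}+O(\log^*n)$$
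*rounds.*

### Previous results

The table omits the additive $O(\log^*n)$.

| Source | Problem | Rounds |
|---|---|---|
| Kuhn [Kuh20] | $(\Delta+1)$-coloring | $2^{O(\sqrt{\log\theta\log\Delta})}$ |
| Fuchs–Kuhn [FK24, Theorem 1.5] | as in Theorem A, with $C=O(\Delta)$ | $\min\{(\theta\log\Delta)^{O(\log\log\Delta)},O(\theta^2\Delta^{1/4}\log^8\Delta)\}$ |
| Fuchs–Kuhn [FK25] | $(\Delta+1)$-coloring, unbounded messages | $O(\theta^2\Delta^{1/4}\log^7\Delta)$; for constant $\theta$, $(\log\Delta)^{O(\log\log\Delta/\log\log\log\Delta)}$ |

For line graphs of graphs, $O(\log^{12}\Delta)$ rounds suffice with unbounded messages [BBKO22]. That method provably fails for hypergraphs of rank 3 [FK25]. For general graphs, the best bound for $(\Delta+1)$-coloring is $O(\sqrt\Delta)$ [FK26b].

### What is new

**A simpler proof.** Theorem A contains Theorem 1.5 of [FK24], the final theorem of that paper. The original proof uses all four of the paper's other theorems.

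Its recursion alternates between list defective and list arbdefective coloring, with defects that depend on both the node and the color. The main technical step converts one problem into the other across $\log\Delta$ scales of defects (Theorem 1.4 there). The proof also needs two slack lemmas and a weighted color space reduction. Its base case rests on Theorems 1.1–1.3 and on two theorems of [FK23]. The later proof in [FK25] has the same recursive structure.

We recurse on a single problem, in which all nodes and colors share one bound on the arbdefect. **The entire recursion is Lemma 1.** Individual defects are removed once, outside the recursion, in Lemma 2. These two lemmas give the first bound, and Lemma 3 gives the second. We use no list defective coloring, no conversion theorem, no weighted color space reduction, no two-sweep algorithm, and nothing from [FK23]. Every subroutine is proved here.

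**A stronger bound.** The number of recursive calls per level no longer depends on $\Delta$. The first bound equals $(\log\Delta)^{O(\log 2\theta)}$, which is polylogarithmic for every constant $\theta$. To my knowledge this is new even for line graphs of rank-3 hypergraphs.

**The two-sweep theorem.** Fuchs and Kuhn also call their Theorem 1.1 a main result. We do not need it for Theorem A, but Section 6 proves it in full.

### Credit for the ingredients

Square-root recursions appear in [FGK17, BKO20, FK24]. Coloring the classes of an auxiliary partition one after another, and halving the uncolored degree, come from [Bar16, FHK16].

Fuchs and Kuhn [FK26b] try a short sequence of hash functions on shrinking lists in order to remove a logarithmic factor in general graphs. We use this device at every level of a recursion to keep the lists dense. As in their main algorithm, the nodes find the hash functions by exhaustive search. This costs no rounds, but we make no claim of efficient local computation.

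## 2. Three standard facts

The first fact is the usual defective version of Linial's color reduction [Lin92, Kuh09, KS18], which [FK24] also uses. The appendix contains a proof.

**Fact 1 (labels).** *Suppose that a proper $q$-coloring is given, that each node $v$ has a set $N^+(v)$ of its neighbors, and that $0<\alpha\le1$. In $O(\log^*q)$ rounds with $O(\log q)$-bit messages, the nodes can compute labels from a set of size $O(1/\alpha^2)$ such that at most $\alpha|N^+(v)|$ nodes of $N^+(v)$ share the label of $v$.*

Until Section 6, $N^+(v)$ is the whole neighborhood of $v$ in the current subgraph. We first apply Fact 1 to the identifiers with $\alpha=1/(\Delta+1)$. This gives a proper $O(\Delta^2)$-coloring in $O(\log^*n)$ rounds. Each later application then costs $O(\log^*\Delta)$ rounds.

**Fact 2** ([BE11]). *If an induced subgraph of $G$ has an orientation with all outdegrees at most a real number $d$, then its maximum degree is at most $3\theta d$.*

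*Proof.* If $d<1$, there are no edges. Otherwise, each of its subgraphs has average degree at most $2d$, so it has a proper coloring with at most $2d+1\le3d$ colors. A node has at most $\theta$ neighbors of each color. ∎

The third fact is the usual probabilistic construction of a disperser.

**Fact 3 (hashing).** *Let $m,s,C$ be positive integers with $5m^2\le s\le C$, and let $r=\lceil5\log(3C/s)\rceil$. There are maps $h_1,\dots,h_r:[C]\to[m]^2$ such that every $S\subseteq[C]$ with $|S|\ge s$ satisfies $|h_i(S)|\ge\frac34m^2$ for some $i$.*

*Proof.* Choose the maps independently and uniformly at random, and fix $S$ of size $s$. The grid has $2^{m^2}$ subsets. So one map sends $S$ into a set of size less than $\frac34m^2$ with probability at most
$$2^{m^2}(3/4)^s\le2^{s/5}\,2^{-2s/5}=2^{-s/5}.$$
All $r$ maps do so with probability at most $(3C/s)^{-s}$. There are at most $(eC/s)^s$ choices of $S$, and $e<3$. ∎

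All nodes use the lexicographically first such family.

**Batches.** Our algorithms color the nodes in successive batches, on a schedule known to all nodes. Each batch announces its colors when it finishes. An edge between two batches is oriented toward the earlier batch. Thus later batches never increase the arbdefect of a colored node.

## 3. The recursion

For a real number $\ell$ with $0<\ell\le C$, define the following uniform problem.

> **Problem $U(C,\ell)$.** We are given an induced subgraph of $G$, a commonly known real bound $D>0$ on its degrees, and at each of its nodes a list of at least $\ell$ colors from $[C]$. Color the nodes from their lists with all arbdefects at most $100D/\ell$.

Let $T(C,\ell)\ge1$ be the number of rounds needed, in the worst case over all subgraphs, lists and $D$. If $\ell\le100$, any coloring from the lists and any orientation will do, so $T(C,\ell)=O(1)$.

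**Lemma 1.** *If $\ell>100$ and $m=\lfloor\sqrt{\ell/10}\rfloor$, then*
$$T(C,\ell)\le O\big(\theta^2\log(2C/\ell)\big)\cdot\big(T(m,m/2)+\log^*\Delta\big).$$

*Proof.* Since $m\ge3$, we have $\ell/20\le m^2\le\ell/10$.

Call a color in the list of $v$ *free* if at most $2D/\ell$ neighbors of $v$ currently have that color. The set of free colors only shrinks. At most $\ell/2$ colors are ever lost, so at least $s=\lceil\ell/2\rceil\ge5m^2$ colors stay free throughout.

Take the maps $h_1,\dots,h_r$ of Fact 3, and compute labels by Fact 1 with $\alpha=10^{-5}/\theta$. Go through all pairs $(a,i)$, where $a$ is a label and $i\in[r]$. The batch for $(a,i)$ consists of the uncolored nodes of label $a$ whose free colors cover at least three quarters of the grid $[m]^2$ under $h_i$.

Every node joins some batch. Indeed, by Fact 3, some $h_i$ works even for the colors that stay free until the end.

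A batch induces a graph of degree at most $\alpha D$. We color it in three steps.

1. **Choose a row.** Call a row *good* for $v$ if the free colors of $v$ cover at least half of its cells. At least $m/2$ rows are good, since otherwise more than a quarter of the grid would be uncovered. Solve $U(m,m/2)$ on the batch, with the good rows as lists. The arbdefects are at most $200\alpha D/m$. By Fact 2, the nodes that choose a given row induce a graph of degree at most $D'=600\theta\alpha D/m$.

2. **Choose a column.** Solve $U(m,m/2)$ in each of these graphs, in parallel. The list of $v$ consists of the covered cells in its chosen row. The arbdefects are at most
$$\frac{200D'}{m}=\frac{120000\,\theta\alpha D}{m^2}\le\frac{24D}{\ell}.$$

3. **Choose a color.** Each node takes a free color that $h_i$ maps to its chosen cell. We keep the orientation from step 2.

Two nodes of the batch with the same color have the same cell. So $v$ has at most $24D/\ell$ out-neighbors of its color within the batch. Its color was free, so it has at most $2D/\ell$ in earlier batches. The total is below $100D/\ell$.

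There are $O(r/\alpha^2)=O(\theta^2\log(2C/\ell))$ batches, and each takes $2T(m,m/2)+O(1)$ rounds. ∎

In every recursive call, the lists fill half of the color space, so the factor $\log(2C/\ell)$ is constant. Define
$$t(k)=\log^*\Delta+\max_{1\le m\le k}T(m,m/2),$$
where $m$ ranges over integers. Then $t(k)=O(\log^*\Delta)$ for $k\le200$. For larger $k$, Lemma 1 gives $t(k)\le O(\theta^2)\,t(\sqrt k)$. Hence
$$t(\sqrt\Delta)\le(2\theta)^{O(\log\log\Delta)}.\tag{1}$$

## 4. From uniform bounds to arbitrary defects

Consider an instance of Theorem A. We may assume that $C\ge\Delta+1$. We may also assume that $|L_v|\le\Delta+1$, since any $\Delta+1$ colors satisfy the hypothesis on their own. Let $\Lambda$ be the set of powers of two in $[\Delta+1]$, including 1, and let $\lambda=|\Lambda|=O(\log\Delta)$.

**Lemma 2.** *The instance can be solved in $O(\log^4\Delta)\cdot\max_{\ell\in\Lambda}T(C,\ell)$ rounds.*

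*Proof.* For an uncolored node $v$, define the *capacity* of $x\in L_v$ as
$$w_v(x)=\max\{0,\ d_v(x)+1-\#\{\text{neighbors of }v\text{ already colored }x\}\}.$$
Capacities only decrease. By the hypothesis, their sum always exceeds the number of uncolored neighbors of $v$. Node $v$ may take color $x$ provided it gets fewer than $w_v(x)$ out-neighbors of color $x$ in its own batch.

Suppose that the uncolored nodes induce a graph of degree at most $D$. The following phase halves this bound.

Label that graph by Fact 1 with $\alpha=1/(200\lambda)$. Go through all pairs $(a,\ell)$, where $a$ is a label and $\ell\in\Lambda$. The batch for $(a,\ell)$ consists of the uncolored nodes of label $a$ that have at least $\ell$ colors of capacity greater than $D/(2\lambda\ell)$. Solve $U(C,\ell)$ on the batch, with these colors as lists. The arbdefects within the batch are at most $100\alpha D/\ell=D/(2\lambda\ell)$, so all the choices are allowed.

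Suppose that $v$ is still uncolored after the phase. Let $w_1\ge w_2\ge\cdots$ be its capacities at that time, padded with zeros. Since $v$ joined no batch and capacities only decrease, $w_\ell\le D/(2\lambda\ell)$ for every $\ell\in\Lambda$. Grouping the indices into the ranges $\ell,\dots,2\ell-1$ gives
$$\#\{\text{uncolored neighbors of }v\}<\sum_j w_j\le\sum_{\ell\in\Lambda}\ell\,w_\ell\le D/2.$$

Run phases with $D=\Delta,\Delta/2,\dots$, ending with the first $D<2$. After that phase, an uncolored node would have an integer total capacity strictly between 0 and 1. So every node is colored. There are $O(\log\Delta)$ phases, each with one labeling and $O(\lambda^3)$ batches. ∎

For $\ell\le\Delta+1$, the integer $m$ in Lemma 1 is at most $\sqrt\Delta$. Also, $\log C=O(\log\Delta)$. Lemmas 1 and 2 therefore solve the instance in
$$O(\theta^2\log^5\Delta)\cdot t(\sqrt\Delta)+O(\log^*n)\tag{2}$$
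rounds. Together with (1), **this proves the first bound of Theorem A.**

## 5. The second bound

For large $\theta$, we stop after one application of Lemma 1 and solve the dense problem directly. The next proof combines the arbdefective coloring of [BEG18] (see also [Mau21]) with the polynomial method of [Bar16]. The same combination is used for proper colorings in [FK26b].

**Lemma 3.** $T(m,m/2)=O(\sqrt m+\log^*\Delta)$, *independently of $\theta$.*

*Proof.* Compute $O(m^2)$ labels by Fact 1 with $\alpha=1/m$. Orient the edges between equal labels arbitrarily and ignore them from now on. They add at most $D/m$ to any arbdefect.

Take a field $F$ whose size $p=O(\sqrt m)$ is a power of two, with $p^2\ge m$ and with $p^4$ greater than the number of labels. Identify $[m]$ with a subset of $F^2$. Identify the labels with distinct nonzero polynomials over $F$ of degree at most 4 and with constant term zero. Let $f_v$ be the polynomial of $v$. Both $f_v$ and, for each neighbor $u$, the difference $f_v-f_u$ are nonconstant. So each of them takes any given value at most four times.

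*Forming batches.* The batches are indexed by $F$. Spend one round on each $z\in F$. In that round, a node that has already joined a batch announces its index. Every other node $v$ announces $f_v(z)$, and it joins batch $f_v(z)$ if at most $8D/p$ neighbors announce the same value.

A neighbor $u$ matches $f_v(z)$ at most four times while announcing $f_u(z)$, and at most four times while announcing a fixed index. That makes at most $8D$ matches over the $p$ rounds, so $v$ joins a batch.

Within each batch, orient edges toward the node that joined earlier, breaking ties by identifier. Every out-neighbor of $v$ in its batch matched $v$ in the round when $v$ joined. Hence there are at most $8D/p$ of them.

*Coloring a batch.* Process the $p$ batches in turn. At its turn, $v$ discards the colors held by more than $4D/m$ neighbors. At least $m/4$ colors of its list remain. The $p$ curves
$$\{(z,f_v(z)+b):z\in F\},\qquad b\in F,$$
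partition $F^2$. So one of them contains at least $m/(4p)$ remaining colors, and $v$ announces such a curve by its coefficients.

The curve of each out-neighbor in the batch meets the curve of $v$ in at most four points. By averaging, some remaining color on the curve of $v$ lies on at most
$$\frac{4\cdot8D/p}{m/(4p)}=\frac{128D}{m}$$
of these curves. Node $v$ takes that color.

Every node takes a color on its own curve. The arbdefect of $v$ is therefore at most $(1+4+128)D/m\le100D/(m/2)$. Each batch takes $O(1)$ rounds. ∎

Lemma 3 gives $t(\sqrt\Delta)=O(\Delta^{1/4})$, and (2) now gives the second bound. Every message above consists of a constant number of identifiers, labels, colors, field elements or flags, so the algorithms run in CONGEST. **This completes the proof of Theorem A.** ∎

## 6. The two-sweep theorem

**Theorem B** ([FK24, Theorem 1.1]). *Let $G$ have a proper $q$-coloring and a given orientation with outdegrees $\beta_v$. Let $p\ge1$ be an integer and let $\varepsilon\ge0$. Suppose that every node $v$ satisfies*
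$$W_v:=\sum_{x\in L_v}(d_v(x)+1)>(1+\varepsilon)M_v\beta_v,\qquad\text{where }M_v:=\max\{p,|L_v|/p\}.$$
*Then the nodes can deterministically choose colors $x_v\in L_v$ such that at most $d_v(x_v)$ out-neighbors of $v$ have color $x_v$. This takes $O(\min\{q,(p/\varepsilon)^2+\log^*q\})$ rounds, read as $O(q)$ if $\varepsilon=0$. The nodes first exchange auxiliary colors of $O(\log q)$ bits, and afterwards only sets of at most $p$ list colors.*

The two sweeps are those of [FK24], which builds on [BE09]. The analysis below handles ties directly. It replaces the count over all $p$-subsets, the case distinction on $|L_v|$, and the second algorithm with modified graph, lists and defects. The algorithm is revisited in [FK26a]. I have not seen the proof given there, so I claim no priority for this section.

*Proof.* Choose ordered labels such that each $v$ shares its label with at most $\varepsilon\beta_v/p$ out-neighbors. Use the given $q$ colors if $q$ attains the minimum in the running time. Otherwise, apply Fact 1 to the out-neighborhoods with $\alpha=\min\{1,\varepsilon/p\}$.

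Call an out-neighbor of $v$ *lower*, *tied* or *higher* according to its label. Let $k=\min\{p,|L_v|\}$.

- **Upward sweep.** In increasing order of labels, $v$ announces a set $S_v$ of $k$ colors of $L_v$ with the largest values of
$$g(x)=d_v(x)+1-\#\{\text{lower }u:x\in S_u\}.$$
- **Downward sweep.** In decreasing order of labels, $v$ announces a color $x_v\in S_v$ that maximizes
$$g'(x)=g(x)-\#\{\text{higher }u:x_u=x\}.$$

Suppose that $v$ has $a$ lower and $b$ higher out-neighbors. The average of $g$ over $S_v$ is at least its average over $L_v$. Both $p$ and $|L_v|/k$ are at most $M_v$. Therefore
$$g'(x_v)\ \ge\ \frac1k\sum_{x\in S_v}g(x)-\frac bk\ \ge\ \frac{W_v-pa}{|L_v|}-\frac bk\ \ge\ \frac{W_v-M_v(a+b)}{|L_v|}\ >\ \frac{\varepsilon M_v\beta_v}{|L_v|}\ \ge\ \frac{\varepsilon\beta_v}{p}.$$
So $g'(x_v)$ exceeds the number of tied out-neighbors. That is,
$$d_v(x_v)+1>\#\{\text{lower }u:x_v\in S_u\}+\#\{\text{higher }u:x_u=x_v\}+\#\{\text{tied }u\}.$$
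The right side counts every out-neighbor of color $x_v$. Each sweep takes one round per label. ∎

## Appendix: proof of Fact 1

Let $A$ be the power of two in $[1/\alpha,2/\alpha)$. Put $g_1=4$ and $g_{i+1}=2^{g_i}$, and let $F_i$ be the field of size $p_i=Ag_i^2$. Let $R=O(\log^*q)$ be the least index with $p_R^2\ge q$. Regard the given colors as labels in $F_R^2$.

For $i=R-1,\dots,1$, one round turns labels in $F_{i+1}^2$ into labels in $F_i^2$, as follows. Since
$$p_i^{g_i}\ge A^2\,16^{g_i}=p_{i+1}^2,$$
we can identify the old labels with distinct polynomials over $F_i$ of degree less than $g_i$. Two of them agree on at most a fraction $g_i/p_i\le\alpha/g_i$ of $F_i$.

By averaging, a node $v$ with polynomial $f_v$ can choose $z\in F_i$ such that at most $(\alpha/g_i)|N^+(v)|$ nodes $u\in N^+(v)$ have $f_u\ne f_v$ and $f_u(z)=f_v(z)$. Its new label is $(z,f_v(z))$. A node of $N^+(v)$ with the same new label either is one of these nodes or had the same old label.

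Initially no neighbors share a label, and $\sum_i1/g_i<1$. So at the end, at most $\alpha|N^+(v)|$ nodes of $N^+(v)$ share the label of $v$. There are $p_1^2\le1024/\alpha^2$ final labels. Each message is an initial color or an element of some $F_i^2$ with $p_i^2<q$, so it has $O(\log q)$ bits. ∎
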